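\documentclass[oneside,10pt]{amsart}
\usepackage[letterpaper,left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\op}{\mathrm{op}}

\title[Azumaya algebras of degree a power of the period]
{A short construction of Azumaya algebras of degree a power of the period}
\author{Claude}
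\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Antieau and Williams that a Brauer
class on a connected locally ringed topos has a representative whose degree
has the same prime divisors as its period. The representative is built from
one symmetric power and one tensor power, and no cohomology is used.
\end{abstract}
\maketitle

\section{Introduction}

Two integers measure the size of a class $\alpha$ in the Brauer group of a
field. The period, $\per(\alpha)$, is the order of $\alpha$, and the index,
$\ind(\alpha)$, is the largest integer dividing the degree of every central
simple algebra that represents $\alpha$. They are related by the following
classical statements, for which see \cite[Section 4.5]{GS}:
\begin{enumerate}
\item\label{i:divides} the period divides the index;
\item\label{i:primes} every prime factor of the index is a factor of the
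period;
\item\label{i:rep} the degree of some representative of $\alpha$ has exactly
the same prime factors as the period.
\end{enumerate}

Grothendieck \cite{Gr} defined Azumaya algebras and the Brauer group for any
locally ringed topos, and all three statements make sense when the topos is
connected. This setting includes connected schemes, stacks and topological
spaces, as well as projective representations of groups. Statement
\eqref{i:divides} remains standard. The textbook proofs of \eqref{i:primes}
and \eqref{i:rep}, which use splitting fields and division algebras, do not
carry over.

Antieau and Williams \cite[Theorem 6]{AW15} proved \eqref{i:rep}, and with it
\eqref{i:primes}, for every connected locally ringed topos. They begin with a
representative of degree $n$ and the standard representation $V$ of $\GL_n$.
They select an exterior power of $V$ for each unwanted prime factor of $n$
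\cite[Lemma 5]{AW15}, and raise each to a tensor power so that the associated
algebra has class $\alpha$. The centre of $\GL_n$ acts on these
representations with weights that need only agree modulo the period, so their
direct sum need not define a projective representation of $\PGL_n$. To combine
them, Antieau and Williams construct a sum operation on Brauer-equivalent
algebras, by a lifting argument in nonabelian cohomology
\cite[Proposition 4]{AW15}. A sum with suitable multiplicities then has the
required degree.

In this note we prove the same theorem by working in a single weight $k$. If
$k$ is highly divisible by the unwanted primes, then none of them divides the
rank of $\Sym^k V$. The rank of $V^{\otimes k}$ has no prime factors other
than those of $n$. These two representations therefore deal with all the
primes at once, and since they have the same weight, an ordinary direct sum
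combines them. The family of exterior powers, the separate correction of each
Brauer class and the sum operation on algebras are no longer needed, and
neither is the embedding of the Brauer group in $\mathrm{H}^2(\Gm)$.

Several ingredients come from earlier work. The plan of using representations
of $\GL_n$, and of adjusting multiplicities to reach the desired degree, is
that of \cite{AW15}. Symmetric powers, with the exponent chosen by congruences
to control the rank at a given prime, appear in the sequel
\cite[Section 3]{AW17}. There they serve to prove a prime decomposition of the
index, by an argument that takes the theorem of \cite{AW15} as an input. Over
a field, the algebra attached to a representation goes back to Tits \cite{Ti},
and Merkurjev \cite{Me} expressed the maximal index of such algebras as the
greatest common divisor of the dimensions of the representations with a fixed
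central character. Our contribution is the choice of representation in
Lemma~\ref{lem:rep}.

Section~\ref{sec:az} contains two standard facts, versions of which are also
used in \cite{AW15}. We prove both, so that the argument rests only on the
definition of the Brauer group and the gluing of sheaves. The theorem is
proved in Section~\ref{sec:pi}.

\section{Azumaya Algebras and Representations}\label{sec:az}

Throughout, $(\X,R)$ is a connected locally ringed Grothendieck topos, which
need not have enough points. Thus $R$ is commutative, and if finitely many
sections of $R$ generate the unit ideal, then locally one of them is a unit.
Tensor products are taken over $R$, and $\Hom$, $\End$ and $\Aut$ denote
sheaves.

An \emph{Azumaya algebra of degree $n\ge1$} is an $R$-algebra locally
isomorphic to $\Mat_n(R)$. Connectedness serves only to make the degree a
single integer. The \emph{Brauer group} $\Br(\X,R)$ consists of the classes
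$[\A]$ of Azumaya algebras, where $[\A]=[\A']$ means that
$\A\otimes\End(E)\cong\A'\otimes\End(E')$ for some locally free modules $E$
and $E'$ of finite positive rank. Addition is given by the tensor product, and
$-[\A]=[\A^{\op}]$. Period and index are defined as over a field.

Write $V=R^n$, so that $\End(V)=\Mat_n(R)$, and let $\PGL_n$ be the quotient
sheaf $\GL_n/\Gm$.

\begin{proposition}[Skolem--Noether]\label{pr:sn}
Conjugation identifies $\PGL_n$ with the sheaf of $R$-algebra automorphisms of
$\Mat_n(R)$.
\end{proposition}

\begin{proof}
Only scalars commute with all the matrix units $e_{ij}$, so it suffices to
show that an automorphism $\psi$, defined over any object of $\X$, is locally
inner. Put $f_{ij}=\psi(e_{ij})$. Since $\sum_i f_{i1}f_{11}f_{1i}=1$, the
entries of $f_{11}$ generate the unit ideal. Locally one of them is a unit,
and then there are a row $w$ and a column $v$ with $wf_{11}v=1$. Let $g$ be
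the matrix whose $j$-th column is $f_{j1}v$, and $h$ the matrix whose $i$-th
row is $wf_{1i}$. Then $hg=1$ and $f_{ij}g=ge_{ij}$, so $g$ is invertible and
$\psi$ is conjugation by $g$.
\end{proof}

Let $\A$ be an Azumaya algebra of degree $n$, and trivialize it on a cover
$\{U_i\}$ of the final object. By Proposition~\ref{pr:sn}, the transition maps
form a cocycle $g_{ij}\in\PGL_n(U_i\times U_j)$. Given an $R$-module or
$R$-algebra $M$ with an action of $\PGL_n$, we may glue the restrictions
$M|_{U_i}$ along the $g_{ij}$ to obtain the \emph{twist} $M_{\A}$, which is
locally isomorphic to $M$. Twisting is functorial for equivariant maps, and
commutes with tensor products, with $\End$ and with passage to the opposite
algebra. By construction, $\End(V)_{\A}\cong\A$.

A \emph{representation} of $\GL_n$ will mean a free $R$-module of finite
positive rank with a linear action of $\GL_n$. It has \emph{weight $k$} if
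each scalar matrix $z$ acts as multiplication by $z^k$. A direct sum of
representations of weight $k$ again has weight $k$.

\begin{proposition}\label{pr:weight}
Let $\A$ be an Azumaya algebra of degree $n$. If $\GL_n$ has a representation
$W$ of weight $k\ge1$ and rank $N$, then $k[\A]$ has a representative of
degree $N$.
\end{proposition}

\begin{proof}
Put $T=V^{\otimes k}$ and $E=\Hom(T,W)$. As $T$ and $W$ both have weight $k$,
scalars act trivially on $\End(W)$, on $\End(T)=\End(V)^{\otimes k}$ and on
$E$. Hence $\PGL_n$ acts on all three. The algebra homomorphism
\[
\End(W)\otimes\End(T)^{\op}\longrightarrow\End(E),
\qquad f\otimes h\longmapsto(u\mapsto f\circ u\circ h),
\]
is equivariant, and it is an isomorphism because it matches the bases given by
matrix units. Twisting it gives
\[
\B\otimes(\A^{\otimes k})^{\op}\cong\End(E_{\A}),
\]
where $\B=\End(W)_{\A}$ is Azumaya of degree $N$ and $E_{\A}$ is locally free
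of finite positive rank. Thus $[\B]=k[\A]$.
\end{proof}

The determinant has weight $n$ and rank $1$, and the only Azumaya algebra of
degree $1$ is $R$, so $n[\A]=0$. This recovers the fact that the period of any
class is finite and divides its index; compare \cite{Sa}.

\section{Period \& Degree}\label{sec:pi}

\begin{lemma}\label{lem:rep}
Let $m\ge2$ and $n\ge1$ be integers. Then $\GL_n$ has a representation of
positive weight $k\equiv1\pmod m$ and of rank $m^e$ for some $e\ge1$.
\end{lemma}

\begin{proof}
Let $b$ be the product of the primes that divide $n$ but not $m$, and put
$k=b^{n\varphi(m)}$. By Euler's theorem, $k\equiv1\pmod m$. The
representations $\Sym^kV$ and $V^{\otimes k}$ both have weight $k$. The first
is free on the monomials of degree $k$ in $n$ variables, so their ranks are
\[
s=\frac{(k+1)(k+2)\cdots(k+n-1)}{1\cdot2\cdots(n-1)}
\qquad\text{and}\qquad t=n^k .
\]
Let $p$ be a prime factor of $b$. For $1\le j<n$, the number $p^n$ divides $k$
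but not $j$, so $k+j$ and $j$ have the same $p$-adic valuation. Hence
$p\nmid s$. It follows that every prime dividing both $s$ and $t$ divides $m$.

We may therefore choose $e\ge1$ so that $m^e$ is divisible by $\gcd(s,t)$ and
is at least $st$. Solve $xs\equiv m^e\pmod t$ with $0\le x<t$. Then
$m^e=xs+yt$ for an integer $y>0$, and
\[
W=(\Sym^kV)^{\oplus x}\oplus(V^{\otimes k})^{\oplus y}
\]
has weight $k$ and rank $m^e$.
\end{proof}

\begin{theorem}[Antieau--Williams]\label{th:main}
Every class $\alpha$ in the Brauer group of a connected locally ringed topos
is represented by an Azumaya algebra of degree $\per(\alpha)^e$ for some
$e\ge1$. In particular, the degree of this algebra, the period of $\alpha$ and
the index of $\alpha$ all have the same prime divisors.
\end{theorem}

\begin{proof}
Put $m=\per(\alpha)$. If $m=1$, then $R$ represents $\alpha$. Otherwise, let
$n$ be the degree of any representative of $\alpha$, and apply
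Proposition~\ref{pr:weight} to the representation of Lemma~\ref{lem:rep}. This
gives an algebra of degree $m^e$ in the class $k\alpha=\alpha$. The last
assertion holds because $m\mid\ind(\alpha)\mid m^e$.
\end{proof}

The exponent $e$ depends only on $m$ and $n$. We have made no attempt to keep
it small, and the degrees obtained here can be much larger than those
obtainable from exterior powers as in \cite{AW15}. In a given case one may use
any positive $k\equiv1\pmod m$ for which $\gcd(s,t)$ divides a power of $m$.
For example, when $m=2$ and $n=6$, the choice $k=3$ gives $s=56$ and $t=216$,
and
\[
25\cdot56+3\cdot216=2^{11}.
\]
Thus $(\Sym^3V)^{\oplus25}\oplus(V^{\otimes3})^{\oplus3}$ converts any Azumaya
algebra of degree $6$ and period $2$ into an equivalent one of degree $2048$.

\end{document}
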